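\documentclass[pre,reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Boltzmann-like occupation of nonequilibrium steady states on sparse and bottlenecked disordered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonequilibrium steady states (NESS) on the randomly weighted complete graph are known to have Boltzmann-like occupation. We ask how much connectivity this requires. For bounded random weights, we prove that it holds on every simple graph of $N$ states whose edge connectivity is much larger than $\sqrt{N\log N}$, and that it can fail at edge connectivity $\sqrt N$. For weights with a finite $r$-th moment, edge connectivity of order $N^{1/2+1/r}$ suffices, and the case $r=2$ contains the known result. No spectral gap is needed. The results follow from an error bound, valid on any network, in terms of effective resistances. It shows that resistance $o(N^{-1/2})$ always suffices. This threshold is sharp, because unbiased disorder can act as a ratchet.
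\end{abstract}

\maketitle

\section{Introduction}

Out of equilibrium, the probability of a state generally depends on transition rates throughout the state space, so no local quantity can take the place of energy \cite{Landauer}. Disorder can remove this difficulty. Calvert proved that, if every pair of states receives i.i.d.\ random weights of finite variance, then each probability of the nonequilibrium steady state (NESS) agrees with its Boltzmann value up to a vanishing relative error \cite{Calvert}. That theorem builds on total variation estimates \cite{BCC,CdHR}, and it has prompted an expansion of general NESS around ``equiaccessible'' ones \cite{McLennan}. Its proof needs the process to forget its initial state, with probability bounded below, within three jumps. Few physical state spaces have this property.

Related estimates exist for random digraphs \cite{CF,Kenter} and for Rank Centrality, which ranks items by the stationary distribution of a random chain \cite{NOS}. Entrywise bounds for the latter are available on Erd\H{o}s--R\'enyi graphs \cite{CFMW}, under spectral gap conditions \cite{LMS}, and on general comparison graphs \cite{YangMa}. To our knowledge, the entrywise bounds for stationary distributions in these works require a large spectral gap.

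Our main results show that Boltzmann-like occupation needs neither density nor fast mixing. On $N$ states, edge connectivity $N^{1/2+o(1)}$ is enough whatever the geometry, and the exponent $1/2$ is optimal. More generally, we bound the error on any network by a noise term and a drift term, both defined through effective resistances, and show that neither can be dropped. We then apply the bound to spin systems, the principle of low rattling, entropy production (EP), and the fluctuation--dissipation theorem (FDT).

\section{NESS on arbitrary disordered networks}

Let $G$ be a connected, loopless graph with $N\ge2$ states and at most $N^2$ edges. Parallel edges are allowed unless we call $G$ simple. Each edge $e$ consists of two opposite arcs. An arc $a$ leads from $a^-$ to $a^+$ and has a random weight $X_a\ge0$. As in \cite{Calvert}, the rate from $j$ to $i$ and the Boltzmann distribution are
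\begin{equation}
W_{ij}=e^{E_j}X_{ij},\qquad \pi_i^{\eq}=e^{-E_i}/Z,
\end{equation}
where the energies $E_i$ are arbitrary and $X_{ij}$ is the total weight of the arcs from $j$ to $i$. We compare the stationary distribution $\pi$ with $\pi^{\eq}$ through
\begin{equation}
\omega=\max_{x,y}\,\log\frac{\pi_x/\pi_x^{\eq}}{\pi_y/\pi_y^{\eq}},
\end{equation}
and set $\omega=\infty$ if the process is reducible. Then $\max_i|\pi_i/\pi_i^{\eq}-1|\le e^\omega-1$, and this maximum tends to zero exactly when $\omega$ does.

We consider two ensembles. The \emph{i.i.d.\ ensemble} is that of \cite{Calvert}, restricted to the edges of a simple graph on $\{1,\dots,N\}$. The pairs $(X_{ij},X_{ji})$ come from one infinite array of independent copies of $(X,X')$. This pair has the same law as $(X',X)$, and $0<\E X^2<\infty$. We call the ensemble \emph{driven} if $\P(X\ne X')>0$.

In the \emph{bounded ensemble}, weights lie in $[0,1]$, different edges are independent, and both arcs of $e$ have the same mean $c_e>0$. The laws may vary with $e$ and $N$. In both ensembles, weights may vanish and every transition may be irreversible.

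Regard the $c_e$ as electrical conductances. For a function $f$ on the states, let $|\nabla_ef|$ be its absolute difference across $e$, and define
\begin{equation}
Q(f)=\sum_ec_e|\nabla_ef|^2,\quad R_{xy}=\sup_f\frac{(f_x-f_y)^2}{Q(f)}.
\end{equation}
Thus $R_{xy}$ is the effective resistance \cite{LP}. We write $R_e$ for its value at the endpoints of $e$, and $R=\max_{x,y}R_{xy}$.

For a compact interval $I$, let $f^I_i$ be the point of $I$ nearest to $f_i$. Define the \emph{drift} $D$ of the network by
\begin{align}
\F&=\{f:\ Q(f^I)\le|I|\text{ for every }I\},\\
D&=\sup_{f\in\F}\sum_ec_eR_e|\nabla_ef|.
\end{align}
The potential $f$ of a unit current from $x$ to $y$ lies in $\F$, because $Q(f^I)\le f^I_x-f^I_y$. For any $f\in\F$, taking $I$ between $f_x$ and $f_y$ gives $|I|^2\le R_{xy}|I|$. Hence
\begin{equation}\label{Fbasic}
|f_x-f_y|\le R_{xy}\quad\text{and}\quad Q(f)\le R.
\end{equation}

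Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, $G$, or the energies.

\section{Main results}

Let $k$ be the edge connectivity of $G$, the least number of edges whose removal disconnects it. Our first main result concerns the i.i.d.\ ensemble on any sequence of simple graphs. If $\E X^r<\infty$ for some $r\ge2$, and $k\ge cN^{1/2+1/r}$ for some $c>0$, then almost surely
\begin{equation}\label{main1}
\max_i\left|\frac{\pi_i}{\pi_i^{\eq}}-1\right|\to0.
\end{equation}
The main theorem of \cite{Calvert} is the case $r=2$, $k=N-1$. For Arrhenius rates with Gaussian barriers and forces, all moments are finite, so $k\ge N^{1/2+\delta}$ suffices for any $\delta>0$.

In the bounded ensemble on a simple graph, with the $c_e$ bounded away from zero, we prove that
\begin{equation}\label{main1b}
\omega\le C\sqrt{N\log N}/k
\end{equation}
with probability at least $1-2N^{-2}$, whenever the right-hand side is small enough.

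The exponent $1/2$ cannot be lowered. Join $\ell$ complete graphs on $k+1$ states into a chain in which consecutive ones share a single state. This graph has edge connectivity $k$. If $k=O(\sqrt N)$, then $\omega$ fails to converge to zero in probability for \emph{every} driven i.i.d.\ ensemble (Appendix~\ref{app:lower}). By contrast, Eq.~\eqref{main1b} covers the same chain when $k\gg\sqrt{N\log N}$, although the spectral gap of its Laplacian is $O(\ell^{-2})$.

Our second main result is the bound behind Eq.~\eqref{main1b}. There are universal constants $c$ and $C$ such that, in the bounded ensemble on any $G$,
\begin{equation}\label{main2}
\P(\omega\ge C\eps)\le2N^{-2},\qquad \eps=\sqrt{R\log N}+D,
\end{equation}
provided that $\eps\le c$. The link between resistance and random forces appears in Juh\'asz's study of diffusion on networks \cite{Juhasz}. An analogous pair of terms occurs in Chen's analysis of the maximum likelihood estimator for rankings \cite{Chen}, which is a different random object.

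Foster's identity $\sum_ec_eR_e=N-1$ \cite{LP}, the Cauchy--Schwarz inequality, and Eq.~\eqref{Fbasic} give
\begin{equation}\label{Dcrude}
D\le R\sqrt N.
\end{equation}
Occupation is therefore Boltzmann-like on every network with $R=o(N^{-1/2})$. For a simple graph whose conductances are bounded away from zero, Appendix~\ref{app:graph} shows that
\begin{equation}\label{Dconn}
R\le CN/k^2,\qquad D\le CN(\log N)/k^2.
\end{equation}
These estimates turn Eq.~\eqref{main2} into Eq.~\eqref{main1b}.

We next prove the deterministic estimate at the core of Eq.~\eqref{main2}. Appendix~\ref{app:proof} completes the proof, and Appendix~\ref{app:rate} deduces Eq.~\eqref{main1}.

\subsection{Response to a single edge}

Fix arc weights $Y=(Y_a)$. Let $\tau_x$ be the sum, over spanning trees oriented toward $x$, of the product of their weights. By the Markov chain tree theorem \cite{Schnakenberg}, the process is irreducible exactly when every $\tau_x>0$, and then $\pi_x\propto e^{-E_x}\tau_x$. So $\omega(Y)=\max_{x,y}\log(\tau_x/\tau_y)$. Define
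\begin{equation}
p_a^x=\frac{\partial\log\tau_x}{\partial Y_a}\ge0,\qquad g_e^{xy}=\max_{a\in e}|p_a^x-p_a^y|.
\end{equation}
With $\nabla_af=f_{a^+}-f_{a^-}$, also let
\begin{equation}
Q_Y(f)=\tfrac12\sum_a\min\{Y_a,1\}(\nabla_af)^2.
\end{equation}
Call $Y$ \emph{regular} if $\omega(Y)\le1$ and $Q_Y\ge Q/4$. We claim that, for regular $Y$, all $x,y$, and all $a\in e$,
\begin{equation}\label{response}
\begin{gathered}
p_a^x\le12R_e,\qquad \sum_ec_e(g_e^{xy})^2\le144R,\\
\sum_ec_eR_eg_e^{xy}\le12D.
\end{gathered}
\end{equation}

To prove this, let $h_j=\tau_j/\min_i\tau_i\in[1,3]$ and $(Lf)_j=\sum_{a:a^-=j}Y_a\nabla_af$. Stationarity says that $\sum_j\tau_j(Lf)_j=0$ for every $f$. For $x\neq y$, irreducibility gives a solution $\phi$ of
\begin{equation}\label{poisson}
h_j(L\phi)_j=\delta_{jy}-\delta_{jx}.
\end{equation}
Differentiate the stationarity identity in $Y_a$ with $f=\phi$ held fixed. This yields the classical perturbation formula \cite{Schweitzer}
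\begin{equation}\label{pert}
p_a^x-p_a^y=h_{a^-}\nabla_a\phi.
\end{equation}

Next, fix $I$ and let $\Gamma'(s)$ be the point of $I$ nearest to $s$. Since $\Gamma'$ is nondecreasing and $1$-Lipschitz, its antiderivative satisfies
\[
\Gamma(s)-\Gamma(t)\ge\Gamma'(t)(s-t)+\tfrac12(\Gamma'(s)-\Gamma'(t))^2.
\]
Applying stationarity to $\Gamma(\phi)$ and using Eq.~\eqref{poisson}, we find
\[
0\ge\phi^I_y-\phi^I_x+\tfrac12\sum_ah_{a^-}Y_a(\nabla_a\phi^I)^2\ge Q_Y(\phi^I)-|I|.
\]
Thus $Q(\phi^I)\le4|I|$ for every $I$, so $f=\phi/4$ belongs to $\F$. By Eq.~\eqref{pert}, $g_e^{xy}\le12|\nabla_ef|$ for every $e$.

The last two bounds in Eq.~\eqref{response} now follow from Eq.~\eqref{Fbasic} and the definition of $D$. For the first, take $y=a^-$. No tree oriented toward $a^-$ uses $a$, so $p_a^y=0$ and $p_a^x\le12|\nabla_ef|\le12R_e$.

\subsection{Noise and rectification}

The first term of $\eps$ is unavoidable. For any driven i.i.d.\ ensemble with weights in $[0,1]$, on any $d$-regular simple graph,
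\begin{equation}\label{lower}
\omega\ge c\min\big\{1,\sqrt{(\log N)/d}\big\}
\end{equation}
with probability tending to one (Appendix~\ref{app:lower}). This matches $\sqrt{R\log N}$ whenever $R=O(1/d)$ and $d\ge\log N$.

The second term is also unavoidable, even though no edge is biased on average. Take hubs $u_0,\dots,u_\ell$ and place $\ell$ intermediate states between each consecutive pair, so that $N=\ell^2+\ell+1$. Join each intermediate state to its left hub by $d$ parallel edges whose arc weights are independent and uniform on $\{\frac12,1\}$. Join it to its right hub by $d$ parallel edges of nonrandom weight $\frac34$. Every $c_e$ equals $\frac34$.

Appendix~\ref{app:lower} shows that this network has $R\asymp1/d$ and that, if $d=o(\ell^2)$, then
\begin{equation}\label{ratchet}
\omega\ge\frac{\ell}{50d}\asymp R\sqrt N
\end{equation}
with probability tending to one. The disorder acts as a ratchet: each stage multiplies occupation by a factor slightly above one. The choice $d=\ell$ shows that the condition $R=o(N^{-1/2})$ is sharp for the bounded ensemble. The choice $d\asymp\sqrt\ell$ gives a network whose resistances are all $O(N^{-1/4})$, but whose occupation is wrong by a factor of at least $\exp(cN^{1/4})$.

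\section{Applications}

In this section we use the bounded ensemble. Asymptotic statements hold with probability tending to one.

\subsection{Spin systems}

Networks that expand well need much less connectivity. For integers $j\ge0$ with $2^j\le N/2$, let $\lambda_j$ be the minimum of $Q(f)/\|f\|_2^2$ over nonzero $f$ supported on at most $\min\{2^{j+1},N/2\}$ states. This is a version of the spectral profile \cite{GMT}. Appendix~\ref{app:graph} shows that, if $R\le N$, then
\begin{equation}\label{profile}
R\le2\sum_j\frac{2^{-j}}{\lambda_j},\qquad D\le CR\log N+4\sum_j\frac1{\lambda_j}.
\end{equation}
If $\lambda$ is the spectral gap of $Q$, then $\lambda_j\ge\lambda/2$. Hence $\omega=O(\sqrt{(\log N)/\lambda})$ once $\lambda\gg\log N$, which is the regime of gap-based bounds.

Now consider $n$ Ising spins with any Hamiltonian, so that $N=2^n$. Allow all flips of one or two spins, with conductances bounded away from zero. The gap is only of order $\log N$, but the profile is better.

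Identify the moves with the edges of the complete graph on $\{0,\dots,n\}$, where $\{0,i\}$ flips spin $i$ alone. That graph contains at least $n/2$ edge-disjoint spanning trees. The moves in each tree form a basis of $\mathbb F_2^n$, so they generate a copy of the hypercube on the $N$ states. Gross's logarithmic Sobolev inequality \cite{Gross} implies that, on each copy, $\sum_e|\nabla_ef|^2\ge\log(N/s)\|f\|_2^2$ for $f$ supported on $s$ states.

Therefore $\lambda_j\ge cn(n-j)$. Equation~\eqref{profile} gives $R=O(n^{-2})$ and $D=O(n^{-1}\log n)$, so
\begin{equation}
\omega=O(n^{-1/2}).
\end{equation}
By Eq.~\eqref{lower}, this rate is optimal for driven i.i.d.\ weights, and single-spin flips alone would give $\omega\ge c$.

\subsection{Principle of low rattling}

The rattling of state $i$ is $\mathcal R_i=\log w_i$, where $w_i$ is its exit rate. The principle of low rattling predicts that $\mathcal R_i$ is highly correlated with $-\log\pi_i$ over a uniformly random state \cite{Chvykov,CR}. Suppose that $\eps\to0$, and let $d_i=\sum_{e\ni i}c_e\ge1/R$. The Chernoff bound gives $w_i=e^{E_i}d_i(1+O(\eps))$ for all $i$ simultaneously. By Eq.~\eqref{main2},
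\begin{equation}
\pi_i\propto d_i\,e^{-\mathcal R_i}(1+O(\eps)).
\end{equation}

When the $d_i$ are equal, this extends the second main result of \cite{Calvert}. Otherwise, rattling must be corrected to $\log(w_i/d_i)$. The correction can reverse the prediction. On the complete bipartite graph with parts of sizes $N/3$ and $2N/3$, equal conductances bounded away from zero, and $E_i=-\frac12\log d_i$, the uncorrected correlation tends to $-1$.

\subsection{Entropy production}

Consider a driven i.i.d.\ ensemble with weights in $[\delta,1]$, $\delta>0$, on a simple graph with $M$ edges and $\eps\to0$. By stationarity, the EP equals $\sigma=\sum_{i\ne j}W_{ij}\pi_j\log(X_{ij}/X_{ji})$, summed over adjacent states \cite{Calvert}. Since $W_{ij}\pi_j=X_{ij}(1+o(1))/Z$ uniformly, the law of large numbers gives
\begin{equation}
\sigma=\frac{2M}{Z}\big(\E[X\log(X/X')]+o(1)\big).
\end{equation}
The total jump rate is $2M(\E X+o(1))/Z$. The EP per jump therefore has a positive limit, and these NESS stay far from equilibrium.

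\subsection{Nonequilibrium FDT}

Let a field $\theta$ perturb the energies according to $\partial_\theta E_i=-\beta V_i$. Because $\pi_i\propto e^{-E_i}\tau_i$, any observable satisfies $\partial_\theta\langle O\rangle_\pi=\beta\Cov_\pi(O,V)$ \cite{Owen}. Write this covariance as $\frac12\sum_{i,j}\pi_i\pi_j(O_i-O_j)(V_i-V_j)$. The Cauchy--Schwarz inequality then gives
\begin{multline}
\big|\partial_\theta\langle O\rangle_\pi-\beta\Cov_{\eq}(O,V)\big|\\
\le\beta(e^{2\omega}-1)\sqrt{\Var_{\eq}(O)\Var_{\eq}(V)}.
\end{multline}
Whenever $\omega\to0$, the static FDT thus holds asymptotically, uniformly over observables and perturbations of unit variance.

\section{Conclusion}

Boltzmann-like occupation of a disordered NESS is controlled by the electrical geometry of its state space. It holds on every simple graph with edge connectivity much larger than $\sqrt{N\log N}$, and on suitably expanding networks with polylogarithmic degree. It can be destroyed by the accumulation of noise, as in Sinai's random walk \cite{Sinai}, or by rectification.

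Several questions remain. A factor of $\sqrt{\log N}$ separates our upper and lower thresholds for edge connectivity. We have not shown that the exponent $1/2+1/r$ is optimal for each fixed $r$. Finally, our ratchet uses parallel edges and two different weight laws, so a condition weaker than $R=o(N^{-1/2})$ may suffice in the i.i.d.\ ensemble.

\appendix

\section{Properties of the transition graph}\label{app:graph}

We prove Eqs.~\eqref{Dconn} and \eqref{profile}. Level-set arguments for resistances and electrical flows have a long history \cite{BK,KM}. Here we must control all of $\F$, because the function $\phi$ in Eq.~\eqref{poisson} is not an electrical potential.

Assume that $R\le N$, which is automatic for unit conductances. For $f\in\F$ and $t\in\mathbb R$, let $A_t$ be the set of edges $e=ij$ with $|\nabla_ef|\ge\frac12\max\{|f_i-t|,|f_j-t|\}$. Then
\begin{equation}\label{dyadic}
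\sum_{e\in A_t}c_e|\nabla_ef|\le C\log N.
\end{equation}
Indeed, the edges of $A_t$ with $\gamma<|\nabla_ef|\le2\gamma$ have both values in $I=[t-4\gamma,t+4\gamma]$. They contribute at most $Q(f^I)/\gamma\le8$. There are $O(\log N)$ dyadic scales between $N^{-2}$ and $R$, and smaller differences contribute at most $1$ in total.

\subsection{Edge connectivity}

Changing the conductances from $1$ to values in $[c,1]$ multiplies $R$ by at most $c^{-1}$ and $D$ by at most $c^{-2}$. So let $G$ be simple with $c_e=1$. Every degree is at least $k$.

\emph{Resistance.} Given a function $f$, call $I\subseteq[\min f,\max f]$ \emph{thin} if at most $k/2$ states have values in its interior. Each such state has at least $k/2$ neighbors with values outside that interior. A thin interval satisfies
\begin{equation}
Q(f^I)\ge k|I|^2/18.
\end{equation}
If some value lies in the middle third of $I$, this follows from those $k/2$ neighbors. Otherwise, at least $k$ edges jump across the middle third.

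An interval $J\subseteq[\min f,\max f]$ with $s$ interior states splits into at most $1+2s/k$ thin intervals. Their values of $Q(f^I)$ sum to at most $Q(f)$. By Cauchy--Schwarz,
\begin{equation}\label{range}
|J|^2\le\frac{18}{k}\Big(1+\frac{2s}{k}\Big)Q(f).
\end{equation}
Taking $J=[\min f,\max f]$ gives $R\le54N/k^2$.

\emph{Sums of resistances.} Let $f\neq0$ have mean zero. After a change of sign, $K=\max|f|$ equals $\max f$. Apply Eq.~\eqref{range} to $J=[K/2,K]$, for which $s\le4\|f\|_2^2/K^2$. We obtain an inequality of Nash type \cite{Nash}: for every $m>0$,
\begin{align}
K^2&\le\frac Ck\big(Q(f)+\sqrt{Q(f)}\,\|f\|_2\big)\nonumber\\
&\le\nu\big(Q(f)+m\|f\|_2^2\big),
\end{align}
where $\nu=C(1+m^{-1/2})/k$.

Let $\mathcal L=\sum_e\chi_e\chi_e^\top$ be the Laplacian, where $\chi_e$ is the difference of the unit vectors at the ends of $e$. Let $H$ equal $(\mathcal L+m)^{-1}$ on mean-zero functions and zero on constants. The preceding inequality says that $H_{xx}\le\nu$ for all $x$. On mean-zero functions, $\mathcal L^{-1}=H+m\mathcal L^{-1}H$. Since $R_e=\chi_e^\top\mathcal L^{-1}\chi_e$, any nonempty edge set $A$ satisfies
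\[
\sum_{e\in A}R_e\le4\nu|A|+m\operatorname{tr}H\le\nu(4|A|+mN).
\]
The choice $m=|A|/N$ gives
\begin{equation}\label{leverage}
\sum_{e\in A}R_e\le\frac Ck\big(|A|+\sqrt{N|A|}\big).
\end{equation}

\emph{Total variation.} Let $f\in\F$ be nonconstant, and split its range into at most $3N/k$ thin intervals. Call an edge \emph{crossing} if the closed interval between its two values contains an endpoint or a midpoint $t$ of one of them. Such an edge lies in $A_t$. By Eq.~\eqref{dyadic}, the sum of $|\nabla_ef|$ over crossing edges is at most $CN(\log N)/k$.

Let $\delta_j$ be the distance from $f_j$ to the nearest endpoint. A noncrossing edge $ij$ stays in one half of a thin interval, so $|\nabla_ef|\le\delta_i+\delta_j$. A state with $\delta_j>0$ meets at most $k/2$ noncrossing edges. It also meets at least $k/2$ crossing edges with $|\nabla_ef|\ge\delta_j$. The noncrossing sum is therefore at most twice the crossing sum, and
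\begin{equation}\label{length}
\sum_e|\nabla_ef|\le CN(\log N)/k.
\end{equation}

\emph{Drift.} The set $A(\gamma)=\{e:|\nabla_ef|>\gamma\}$ has size at most $\min\{N^2,R/\gamma^2\}$, by Eq.~\eqref{Fbasic}. Equation~\eqref{leverage} now gives
\begin{align*}
\sum_eR_e|\nabla_ef|&=\int_0^R\sum_{e\in A(\gamma)}R_e\,d\gamma\\
&\le\frac Ck\Big(\sum_e|\nabla_ef|+\sqrt{NR}\,\log N\Big).
\end{align*}
With Eq.~\eqref{length} and $R\le54N/k^2$, this proves Eq.~\eqref{Dconn}.

\subsection{Spectral profile}

Return to general conductances. Let $f\in\F$, and shift it to have median zero. Let $v_s$ be the $s$-th largest value of $\max\{f,0\}$, and let $I_j=[v_{2^{j+1}},v_{2^j}]$. The function $f^{I_j}-v_{2^{j+1}}$ is admissible for $\lambda_j$ and equals $|I_j|$ on at least $2^j$ states. Thus $2^j\lambda_j|I_j|^2\le|I_j|$. Summing over $j$, and treating $-f$ in the same way, we get
\[
\max f-\min f\le2\sum_j\frac{2^{-j}}{\lambda_j},\qquad\|f\|_1\le4\sum_j\frac1{\lambda_j}.
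\]
Applied to potentials of unit currents, the first inequality bounds $R$.

By Eq.~\eqref{dyadic}, the edges of $A_0$ contribute at most $CR\log N$ to $\sum_ec_eR_e|\nabla_ef|$. Every other edge $ij$ has $|\nabla_ef|\le\min\{|f_i|,|f_j|\}$. By Kirchhoff's theorem, $c_eR_e$ is the probability that $e$ belongs to a random spanning tree, weighted by the product of its conductances \cite{LP}. Root the tree and charge each of its edges to the endpoint farther from the root. This shows that the other edges contribute at most $\|f\|_1$, which proves Eq.~\eqref{profile}.

\section{Proof of Eq.~(\ref{main2})}\label{app:proof}

We prove a more general inequality. Suppose that different edges are independent and that, for some $b\ge1$ and all $a\in e$,
\begin{equation}\label{hyp}
\E X_a=c_e>0,\qquad\E X_a^2\le c_e,\qquad0\le X_a\le b.
\end{equation}
These conditions force $c_e\le1$, and the bounded ensemble satisfies them with $b=1$. There is a universal constant $C_0$ such that, if $bR\le1/C_0$, $q\ge2$, and $0<u\le\frac12$, then
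\begin{equation}\label{master}
\begin{gathered}
\P(\omega\ge u)\le e^\Lambda\big(N^2e^{-qu}+N^3e^{-1/(24R)}\big),\\
\Lambda=C_0\,e^{C_0qbR}(qD+q^2R).
\end{gathered}
\end{equation}
The proof introduces the disorder gradually, in the spirit of Lindeberg's method \cite{Chatterjee}. Set $\eta=24bR$ and $K=e^{3\eta q}$, and take $C_0$ large enough that $\eta\le1/10$.

\emph{Changing one edge.} Let $Y$ be regular, and let $Y'$ differ from it only on $e$, with all weights in $[0,b]$. Put $\xi_a=Y'_a-Y_a$ and $\xi=\sum_{a\in e}|\xi_a|$. A tree uses at most one arc of $e$, so
\begin{equation}
\tau_x(Y')=\tau_x(Y)(1+\Delta_x),\quad\Delta_x=\sum_{a\in e}\xi_ap_a^x(Y).
\end{equation}
By Eq.~\eqref{response} and the definition of $g_e^{xy}$,
\begin{equation}\label{Delta}
|\Delta_x|\le12\xi R_e\le\eta,\qquad|\Delta_x-\Delta_y|\le\xi g_e^{xy}(Y).
\end{equation}
Hence $Y'$ is irreducible, and each $\log(\tau_x/\tau_y)$ changes by at most $3\eta$. Moreover, $p_a^x(Y')=p_a^x(Y)/(1+\Delta_x)$ for $a\in e$. It follows that
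\begin{equation}\label{gstable}
g_e^{xy}(Y')\le\Big(\frac1{1-\eta}+\frac{\eta}{(1-\eta)^2}\Big)g_e^{xy}(Y)\le2g_e^{xy}(Y).
\end{equation}

\emph{Interpolation.} For $t\in[0,1]$, form $Y$ by independently giving each edge its random weights with probability $t$, and the weights $(c_e,c_e)$ otherwise. Define
\[
S_{xy}=e^{-qu}(\tau_x/\tau_y)^q,\qquad S=\sum_{x\ne y}S_{xy},
\]
with $S=\infty$ for reducible weights. Let $\bar S=\min\{S,1\}$ and $F(t)=\E\bar S(Y)$. Symmetric weights make $\tau$ constant, so $F(0)\le N^2e^{-qu}$. Also, $\P(\omega\ge u)\le F(1)$.

Let $Y^{e0}$ be $Y$ with the weights of $e$ replaced by $(c_e,c_e)$. Let $Y^{e1}$ be $Y$ with them replaced by a fresh independent copy of the random pair. Then
\begin{equation}\label{russo}
F'(t)=\sum_e\E\big[\bar S(Y^{e1})-\bar S(Y^{e0})\big].
\end{equation}

\emph{The Dirichlet form.} Let $\mathcal G$ be the event that $Q_Y\ge Q/2$. We use the matrix Chernoff inequality \cite{Tropp} as in spectral sparsification \cite{SS}. It concerns a sum of independent positive semidefinite $n\times n$ matrices of norm at most $R$, whose mean has least eigenvalue $\mu$. The least eigenvalue of the sum is at most $(1-\delta)\mu$ with probability at most $ne^{-\delta^2\mu/(2R)}$.

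Let $\mathcal L=\sum_ec_e\chi_e\chi_e^\top$. On mean-zero functions, apply the inequality to the matrices
\[
\Big(\tfrac12\sum_{a\in e}\min\{Y_a,1\}\Big)\mathcal L^{-1/2}\chi_e\chi_e^\top\mathcal L^{-1/2}.
\]
Their norms are at most $R_e$. Since $\min\{y,1\}\ge y-y^2/4$, Eq.~\eqref{hyp} gives $\mu\ge3/4$. With $\delta=1/3$, we get $\P(\mathcal G^c)\le Ne^{-1/(24R)}$. So $\mathcal G^c$ contributes at most $N^3e^{-1/(24R)}$ to Eq.~\eqref{russo}.

\emph{The remaining terms.} Fix $Y\in\mathcal G$, and call $e$ \emph{active} if $S(Y^{e0})<1$. Inactive edges contribute nonpositive terms to Eq.~\eqref{russo}. An active edge contributes at most $S(Y^{e1})-S(Y^{e0})$.

Let $e$ be active. Changing one edge lowers $Q_Y(f)$ by at most $|\nabla_ef|^2\le RQ(f)$, and $\omega(Y^{e0})\le u$. So $Y^{e0}$ is regular. The one-edge estimate then shows that $\omega(Y)\le u+3\eta\le1$. Hence $Y$ is also regular, and $S(Y)\le K$.

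Now pass from $Y^{e0}$ to $Y^{e1}$, and let $\E'$ denote the average over the fresh pair. We have $\E'\Delta_x=0$ and $\E'\xi^2\le4c_e$. The quantity $S_{xy}$ is multiplied by $(1+z)^q$, where
\[
z=\frac{\Delta_x-\Delta_y}{1+\Delta_y}=\Delta_x-\Delta_y-z\Delta_y.
\]
Write $g=g_e^{xy}(Y^{e0})$. By Eq.~\eqref{Delta},
\[
|z|\le3\eta,\qquad|\E'z|\le Cc_eR_eg,\qquad\E'z^2\le Cc_eg^2.
\]
Taylor's theorem gives $(1+z)^q\le1+qz+Kq^2z^2$, so
\[
\E'S_{xy}(Y^{e1})-S_{xy}(Y^{e0})\le CKS_{xy}(Y^{e0})\,c_e(qR_eg+q^2g^2).
\]

The one-edge estimate from $Y$ to $Y^{e0}$ gives $S_{xy}(Y^{e0})\le KS_{xy}(Y)$, and Eq.~\eqref{gstable} gives $g\le2g_e^{xy}(Y)$. Every bound now refers to the single configuration $Y$. We can therefore sum over active edges using Eq.~\eqref{response}, and then over $x\neq y$. The total is at most
\[
CK^2(qD+q^2R)S(Y)\le CK^3(qD+q^2R)\bar S(Y).
\]
If no edge is active, the final bound holds trivially. Thus $F'\le\Lambda F+N^3e^{-1/(24R)}$, and Gr\"onwall's inequality proves Eq.~\eqref{master}.

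\emph{Choice of parameters.} Take $b=1$, $q=\sqrt{(\log N)/R}$, and $u=(2C_0+4)\eps$. For small $\eps$, the hypotheses of Eq.~\eqref{master} hold and $\Lambda\le2C_0q\eps$. Furthermore, $\log N\le q\eps\le\eps^2/R$. Each of the two terms in Eq.~\eqref{master} is then at most $N^{-2}$, which proves Eq.~\eqref{main2}.

\section{Unbounded weights and convergence rates}\label{app:rate}

Consider the i.i.d.\ ensemble with $\E X^r<\infty$, and rescale the weights so that $\E X^2\le\frac12\E X$. By the Borel--Cantelli lemma, $\max_{i,j\le N}X_{ij}=o(N^{2/r})$ almost surely (see also \cite{Calvert}).

Fix a small $\delta>0$ and set $b=\delta N^{2/r}$. Replace a pair by $(0,0)$ whenever either of its weights exceeds $b$. Almost surely, this changes nothing for large $N$. By exchangeability, the two truncated weights have equal means, which tend to $\E X$. So Eq.~\eqref{hyp} holds for large $N$. Equation~\eqref{Dconn} gives $R\le\bar R$ and $D\le\bar R\log N$ whenever $\bar R\ge CN/k^2$.

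If $k\ge cN^{1/2+1/r}$, take $\bar R=AN^{-2/r}$, where the constant $A$ does not depend on $\delta$. Choose
\begin{equation}\label{choice}
q=\frac{\theta\log N}{C_0b\bar R},\qquad u=\frac{5\log N}{q}=\frac{5C_0b\bar R}{\theta},
\end{equation}
with $\theta=1/r$. Since $b\bar R=A\delta$, Eq.~\eqref{master} applies for small $\delta$, and
\begin{equation}\label{Lam}
\Lambda\le CN^\theta(\log N)^2\Big(\frac1b+\frac1{b^2\bar R}\Big)\to0.
\end{equation}
The resulting probabilities are summable. Hence $\limsup_N\omega\le C\delta$ almost surely, and letting $\delta\to0$ proves Eq.~\eqref{main1}.

If $k\ge cN$, we also obtain the almost-sure rates
\begin{equation}
\omega=\begin{cases}o(N^{2/r-1}),&2\le r<4,\\[2pt] O\big(\sqrt{(\log N)/N}\big),&r>4.\end{cases}
\end{equation}
To see this, take $\bar R=A/N$. For $r<4$, use Eq.~\eqref{choice} with $0<\theta<\min\{2/r,4/r-1\}$. Equation~\eqref{Lam} still holds, and $u=C\delta N^{2/r-1}$. For $r>4$, take $q=\sqrt{N\log N}$. Then $qbR\to0$ and $\Lambda=O(\log N)$, so $u=C\sqrt{(\log N)/N}$ works.

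These rates improve the bound $O(N^{-\gamma})$, $\gamma<\min\{\frac12,1-\frac2r\}$, obtained in \cite{Calvert} for the complete graph. By Eq.~\eqref{lower}, the second is optimal on that graph for bounded, driven weights.

\section{Lower bounds}\label{app:lower}

Let $h_i=\pi_i/\pi_i^{\eq}$. Stationarity at $i$ can be written as
\begin{equation}\label{balance}
B_i:=\sum_j(X_{ij}-X_{ji})=\sum_jX_{ij}(1-h_j/h_i).
\end{equation}
In a driven i.i.d.\ ensemble, a sum $\Sigma_m$ of $m$ independent copies of $X-X'$ is symmetric and nondegenerate. By the central limit theorem, there is an $\alpha\in(0,1)$ such that
\begin{equation}\label{anti}
\P(\Sigma_m\ge\alpha\sqrt m)\ge\alpha\quad\text{for all }m\ge1.
\end{equation}

\subsection{Chains of complete graphs}

Let $u_1,\dots,u_{\ell-1}$ be the shared states, and let $u_0$ and $u_\ell$ be further states in the two end blocks. Each shared state is a cut vertex, so the restriction of $h$ to a block satisfies that block's own balance equations. Define $Z_s=\log(h_{u_s}/h_{u_{s-1}})$ from the weights of block $s$, with $Z_s=0$ if that block is reducible. The $Z_s$ are i.i.d.\ and symmetric, and $|\sum_sZ_s|\le\omega$.

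Suppose that $\omega\to0$ in probability. Apply Eq.~\eqref{balance} within the first block. With probability tending to one,
\[
|B_i|\le2\sum_jX_{ij}\min\{|\log(h_j/h_i)|,1\}.
\]
By permutation symmetry, each logarithm has the law of $Z_1$. Equation~\eqref{anti} and Cauchy--Schwarz then give $\E\min\{Z_1^2,1\}\ge c/k$. Since $\ell\ge ck$ when $k=O(\sqrt N)$,
\begin{equation}\label{contra}
\E e^{-\sum_sZ_s^2}\le\big(1-\tfrac12\E\min\{Z_1^2,1\}\big)^\ell\le e^{-c}.
\end{equation}

On the other hand, given the $|Z_s|$, the signs are independent and uniform. The Paley--Zygmund inequality gives $(\sum_sZ_s)^2\ge\frac12\sum_sZ_s^2$ with conditional probability at least $1/12$. Therefore $\sum_sZ_s^2\to0$ in probability, which contradicts Eq.~\eqref{contra}.

\subsection{Regular graphs}

If $\omega\le1$, then Eq.~\eqref{balance} gives $|B_i|\le2d\omega$. Choose a set $U$ of $\lfloor\sqrt N/2\rfloor$ states, taking them to be pairwise nonadjacent if $d<\sqrt N$. Each $i\in U$ then has at least $d/2$ edges that leave $U$. Given the weights inside $U$, the variables $B_i$, $i\in U$, are independent.

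Let $n=\min\{\lceil d/2\rceil,\lfloor\log N/(4\log(1/\alpha))\rfloor\}$. Split the edges from $i$ that leave $U$ into $n$ groups, each of size at least $d/(4n)$. By Eq.~\eqref{anti} and symmetry, $|B_i|\ge\alpha\sqrt{dn}/2$ with conditional probability at least $\alpha^n\ge N^{-1/4}$. With probability tending to one, this occurs for some $i\in U$. Equation~\eqref{lower} follows.

\subsection{The ratchet}

Let $\kappa=3d/4$. The series and parallel laws give $1/(2\kappa)\le R\le4/\kappa$.

For an intermediate state $v$ between $u_{s-1}$ and $u_s$, let $A_v$ and $A'_v$ be the total weights from $u_{s-1}$ to $v$ and from $v$ to $u_{s-1}$. They are independent and lie in $[d/2,d]$, with mean $\kappa$ and variance $d/16$. Balance at $v$, and the absence of net current through the stage, read
\[
h_v(A'_v+\kappa)=h_{u_{s-1}}A_v+h_{u_s}\kappa,\qquad\sum_v(h_v-h_{u_s})=0.
\]
Hence $h_{u_s}/h_{u_{s-1}}=P_s/P'_s$, where
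\[
P_s=\frac1\ell\sum_v\frac{A_v}{A'_v+\kappa},\qquad P'_s=\frac1\ell\sum_v\frac{A'_v}{A'_v+\kappa}.
\]
Both lie in $[\frac27,\frac45]$ and have variance $O(1/(\ell d))$. Moreover,
\[
\E[P_s-P'_s]=\E\frac{\kappa-A'_v}{\kappa+A'_v}=\E\frac{(A'_v-\kappa)^2}{2\kappa(\kappa+A'_v)}\ge\frac1{42d}.
\]

By Taylor's theorem, the independent variables $\log(P_s/P'_s)$ have mean at least $1/(42d)-O(1/(\ell d))$ and variance $O(1/(\ell d))$. Their sum is at most $\omega$. Chebyshev's inequality gives $\P(\omega<\ell/(50d))=O(d/\ell^2)$, which proves Eq.~\eqref{ratchet}.

\end{document}
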